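\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\Ecal{\mathcal{E}}
\def\Fcal{\mathcal{F}}
\def\Nbb{\mathbb{N}}
\def\Qbb{\mathbb{Q}}
\def\Rbb{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Capa}{Cap}
\let\epsilon\varepsilon

\title{Shorted networks and the topology of resistance spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Resistance forms are a standard means of placing a Markov process on a fractal. Hinz and Teplyaev conjectured that a space
with a regular resistance form must be topologically one-dimensional. We prove this for all locally compact spaces and all
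$\sigma$-compact spaces. We also determine exactly which separable spaces carry a resistance form: they are the graphs of
lower semicontinuous functions over spaces of dimension at most one. Their dimension is therefore at most two, and we show
that two does occur. The proofs rest on shorting networks and on choosing resistances afresh at every scale. The same two
operations produce a local resistance form, and hence a diffusion, on every continuum of bounded order. This includes every
connected p.c.f.~self-similar set, whether or not its renormalization map has a fixed point.
\end{abstract}

\section{Introduction}

Much of analysis on fractals is carried out by viewing the space as a limit of finite electrical networks. Kigami's theory
of resistance forms \cite{Ki95}, \cite{Ki01}, \cite{Ki12} is the abstract version of this. A resistance form on a set is
equivalent to a metric which, on each finite subset, is the effective resistance of some network. The theory covers trees,
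the Sierpinski gasket and carpet, and the symmetric stable processes on the line which hit points. By a theorem of Croydon
\cite{Cr}, convergence of compact measured resistance spaces implies convergence of the associated processes, and this has
become a principal route to scaling limits of random walks.

It is natural to ask which spaces the theory can reach. We say that a topological space \textit{carries} a resistance form
if there is one whose resistance metric induces the given topology. The definition places no visible restriction on the
space, and the Hausdorff dimension of a resistance metric can be arbitrarily large. Hinz and Teplyaev \cite{HT}, in
developing a Hodge theory for topologically one-dimensional fractals, conjectured that a set with a regular resistance form
is always topologically one-dimensional in its resistance metric. As finite sets carry such forms, this is to be read as
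`of dimension at most one'.

The closest results that we know of need some uniformity across scales. Sasaya \cite{Sa} showed, under doubling and uniform
perfectness hypotheses, that the Ahlfors regular conformal dimension of a resistance space is less than two, which gives the
conjecture for those spaces. For the related martingale dimension of a diffusion there are the bounds of Hino \cite{Hi13},
\cite{Hi25} and of Chen and Murugan \cite{CM}. These assume, respectively, self-similarity, a balance between energy and
capacity, and volume doubling with Poincar\'e and capacity estimates. We will assume nothing of this kind, nor that the form
is local, and we obtain a necessary and sufficient condition.

\begin{thm}\label{thm:main}
A separable metrizable space $X$ carries a resistance form if and only if it is homeomorphic to the graph
\[ \{(y,\varphi(y)):y\in Y\}\subseteq Y\times\Rbb \]
of a lower semicontinuous function $\varphi:Y\to[0,\infty)$, where $Y$ is separable and metrizable with $\dim Y\le1$.
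\end{thm}

\begin{cor}\label{cor:main}
\begin{enumerate}
\item Every locally compact space and every $\sigma$-compact space which carries a resistance form has dimension at most one.
\item Every separable metrizable space of dimension at most one carries a resistance form. If the space is locally compact,
the form can be chosen to be regular.
\item Every separable space which carries a resistance form has dimension at most two, and there is a complete separable
resistance metric space of dimension exactly two.
\end{enumerate}
\end{cor}

Thus the conjecture holds, together with its converse, in the locally compact setting in which regular forms are used, and
it fails if all compactness assumptions are removed. Graphs as in Theorem~\ref{thm:main} are familiar in topology when
$\dim Y=0$. They are then the almost zero-dimensional spaces of Oversteegen and Tymchatyn \cite{OT}; see \cite{DvM}.

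Our starting point is the paper of Hambly and Yang \cite{HY} on the non-fixed-point diffusions which originate in \cite{HHW}.
There the conductances change from one scale to the next, and as a conductance parameter $v$ tends to infinity a family of
edges is shorted, so that the resistance metric converges to that of a quotient space. We use shorting in two directions.
To bound the dimension we short the fibres of a map to the plane. To build forms we begin with a network in which almost
everything is shorted and release the shorts a few at a time. Neither argument involves a renormalization map.

The forms constructed for Theorem~\ref{thm:main} need not be local, so their processes may jump. Local forms are harder to
come by, even on p.c.f.~self-similar sets. The usual construction there requires a regular fixed point of the
renormalization map \cite{Ki01}. For a large subclass Peirone \cite{Pe14} found a fixed point after passing to an iterate of
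the defining maps, but he also gave a p.c.f.~structure with no fixed point for any weights \cite{Pe19}. Without
self-similarity there are constructions for dendrites \cite{Ki95} and graph-like continua \cite{GK}. Our second theorem
needs only a topological hypothesis. A continuum (a compact connected metric space with more than one point) has
\textit{bounded order} if, for some $B\in\Nbb$, each point has arbitrarily small open neighbourhoods with at most $B$
boundary points.

\begin{thm}\label{thm:local}
Every continuum of bounded order carries a local resistance form. In particular, so does every connected p.c.f.~self-similar
set.
\end{thm}

Finiteness of the boundaries is not enough here: we show that the diamond hierarchical lattice carries no local resistance
form.

Section~2 collects what we need about networks and dimension. In Section~3 we prove that the condition in
Theorem~\ref{thm:main} is necessary. We also show there that, for any regular Dirichlet form, the points of positive capacity
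form a set of dimension at most one. Section~4 contains the converse construction and the two-dimensional example. Local
forms are treated in Section~5.

\section{Preliminaries}

\subsection{Resistance metrics}

A \textit{network} is a finite connected graph with a resistance $r_e\in(0,\infty)$, or equivalently a conductance
$1/r_e$, on each edge. Its energy and effective resistance are
\[ \Ecal(u)=\sum_{e=xy}\frac{(u(x)-u(y))^2}{r_e},\qquad R(x,y)=\max_{\Ecal(u)>0}\frac{(u(x)-u(y))^2}{\Ecal(u)}. \]
The following facts are standard \cite[Chapter 2]{Ki01}, \cite[Chapter 2]{LP}. The function $R$ is a metric, bounded by the
total resistance of any connecting path. The \textit{trace} on a set $A$ of vertices, obtained by minimizing the energy over
extensions from $A$, is a network on $A$ with the same effective resistances. Two points are adjacent in the trace only if
they are joined in the original network by a path with no interior vertex in $A$. Finally, fix a vertex $o$. The matrix of
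$\Ecal$, with the row and column of $o$ removed, has inverse
\begin{equation}\label{eq:green}
g_x(y)=\tfrac12\big(R(o,x)+R(o,y)-R(x,y)\big).
\end{equation}
In particular $R$ determines $\Ecal$, and $\Ecal(g_x)=R(o,x)$.

\begin{defn}
A metric $R$ on a set $X$ is a \textit{resistance metric} if for each finite non-empty $V\subseteq X$ there is a network with
vertex set $V$ and effective resistance $R|_{V\times V}$. We write $\Ecal_V$ for its energy and put
\[ \Ecal(f)=\sup_V\Ecal_V(f|_V),\qquad \Fcal=\{f:X\to\Rbb:\Ecal(f)<\infty\}. \]
The pair $(\Ecal,\Fcal)$ is the associated \textit{resistance form}. It is \textit{regular} if $\Fcal\cap C_c(X)$ is
uniformly dense in $C_c(X)$. It is \textit{local} if $\Ecal(f,g)=0$ whenever the supports of $f,g\in\Fcal$ are at positive
distance.
\end{defn}

This agrees with the axiomatic definition of a resistance form by \cite[Theorems 2.3.4 and 2.3.6]{Ki01}. The quantity
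$\Ecal_V(f|_V)$ increases with $V$, and
\begin{equation}\label{eq:holder}
(f(x)-f(y))^2\le R(x,y)\Ecal(f),\qquad f\in\Fcal.
\end{equation}
It is immediate from the definition that a Lipschitz function of finitely many elements of $\Fcal$ belongs to $\Fcal$, and
that the functions $g_x$ given by \eqref{eq:green} belong to $\Fcal$.

\subsection{Limits and shorting}

The next two lemmas are well known. The second is the mechanism behind the convergence of the finite approximations in
\cite[Section 4]{HY}.

\begin{lem}\label{lem:limit}
Let $R$ be a metric on a finite set $A$. Suppose that there are networks $G_n$, with effective resistances $R_n$, and maps
$\iota_n:A\to G_n$ such that $R_n(\iota_nx,\iota_ny)\to R(x,y)$ for all $x,y\in A$. Then $R$ is a resistance metric, and its
conductances are the limits of those of the traces of $G_n$ on $\iota_n(A)$.
\end{lem}

\begin{proof}
For large $n$ the map $\iota_n$ is injective. The conductance between $\iota_nx$ and $\iota_ny$ in the trace is at most
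$R_n(\iota_nx,\iota_ny)^{-1}$, so it is bounded in $n$. For any subsequential limit of these conductances, the reduced energy
matrix is inverse to the matrix \eqref{eq:green} formed from $R$. Hence the limit is unique, its graph is connected, and its
effective resistance is $R$.
\end{proof}

In particular, the completion of a resistance metric is a resistance metric.

\begin{lem}\label{lem:short}
In a network, give conductance $v$ to all edges in a set $H$, keep the others fixed, and let $R_v$ be the effective
resistance. Let $R_*$ be the effective resistance after the edges of $H$ are contracted, and let $p$ be the quotient map.
Then $R_v(x,y)\to R_*(p(x),p(y))$ as $v\to\infty$.
\end{lem}

\begin{proof}
We use Thomson's principle. A unit flow from $x$ to $y$ projects to the contracted network without gaining energy, so
$R_v(x,y)\ge R_*(p(x),p(y))$. Conversely, the optimal flow in the contracted network can be completed along $H$ to a unit
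flow from $x$ to $y$, at an extra cost of $O(1/v)$.
\end{proof}

\subsection{Topological dimension}

We write $\dim$ for covering dimension. For separable metrizable spaces we use the following results from
\cite[Chapter 1]{En}. Dimension does not increase on passing to a subspace, and $\dim(Y\times\Rbb)\le\dim Y+1$. A countable
union of closed sets of dimension at most one has dimension at most one (the \textit{sum theorem}). Finally, each of the
following is equivalent to $\dim Y\le1$:
\begin{enumerate}
\item[(D1)] for any two pairs $(A_1,B_1)$, $(A_2,B_2)$ of disjoint closed sets there are disjoint closed sets $L_1,L_2$
such that $L_i$ separates $A_i$ from $B_i$;
\item[(D2)] every continuous map from a closed subset of $Y$ to the circle extends continuously to $Y$.
\end{enumerate}

\begin{lem}\label{lem:dim}
Let $K$ be a compact metric space and let $\mathcal A$ be dense in $C(K)$. If $(h_1,h_2)(K)\subseteq\Rbb^2$ has Lebesgue
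measure zero for all $h_1,h_2\in\mathcal A$, then $\dim K\le1$.
\end{lem}

\begin{proof}
Given pairs as in (D1), choose $h_i\in\mathcal A$ with $h_i<0$ on $A_i$ and $h_i>1$ on $B_i$. Take
$(t_1,t_2)\in(0,1)^2$ outside $(h_1,h_2)(K)$ and set $L_i=\{h_i=t_i\}$.
\end{proof}

\section{The dimension of a resistance space}

\subsection{Shorting onto the plane}

If we short the fibres of a pair of finite energy functions, we obtain a network in the plane whose conductances have a
finite second moment. Shorting cannot increase resistance. On the other hand, we will see that such a network cannot fill
out a set of positive area while keeping its resistance diameter bounded.

For $0<\delta<1$ let $\eta:\Rbb^2\to[0,1]$ equal $1$ for $|z|\le\delta$, equal $0$ for $|z|\ge\sqrt\delta$, and be an affine
function of $\log|z|$ in between. Then $\int|\nabla\eta|^2=4\pi/\log(1/\delta)$. Integrating $\nabla\eta$ along a segment
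and using the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:shift}
\int_{\Rbb^2}\big(\eta(a-z)-\eta(b-z)\big)^2\,dz\le\frac{4\pi|a-b|^2}{\log(1/\delta)},\qquad a,b\in\Rbb^2.
\end{equation}
Logarithmic cutoffs in planar coordinates were used by Hino \cite{Hi13}, \cite{Hi25} to bound the martingale dimension, with
harmonic coordinates obtained by a blow-up. Averaging over the centre $z$ lets us use arbitrary coordinates and arbitrary
forms.

\begin{prop}\label{prop:null}
Let $R$ be a resistance metric on $X$, let $A\subseteq X$ be bounded and let $f=(f_1,f_2)$ with $f_1,f_2\in\Fcal$. Then the
closure $Z$ of $f(A)$ has Lebesgue measure zero in $\Rbb^2$.
\end{prop}

\begin{proof}
Fix $o\in A$ and put $D=\diam A$ and $M=\Ecal(f_1)+\Ecal(f_2)$. By \eqref{eq:holder} the set $Z$ is compact. So there is a
finite $V\subseteq A$ containing $o$ such that every point of $Z$ is within $\delta$ of $f(V)$.

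In the network on $V$, fuse the points at which $f$ takes the same value. This gives a network on $f(V)$ with energy
$\Ecal_*(h)=\Ecal_V(h\circ f)$. Its resistance diameter is at most $D$ and its conductances $c_*$ satisfy
\[ \sum_{\{a,b\}}c_*(a,b)|a-b|^2=\Ecal_V(f_1)+\Ecal_V(f_2)\le M. \]
If $z\in Z$ and $|z-f(o)|\ge\sqrt\delta$, then $\eta(\cdot-z)$ takes both the values $0$ and $1$ on $f(V)$, and therefore
$D\,\Ecal_*(\eta(\cdot-z))\ge1$. We integrate this over $z$ and apply \eqref{eq:shift} to each edge to get
\[ |Z|-\pi\delta\le D\int_{\Rbb^2}\Ecal_*(\eta(\cdot-z))\,dz\le\frac{4\pi DM}{\log(1/\delta)}. \]
Now let $\delta\to0$.
\end{proof}

\subsection{The weak topology}

In general the functions of finite energy generate a weaker topology than $R$ does, as one sees for a star with infinitely
many legs of unit length. Proposition~\ref{prop:null} bounds the dimension of this weaker topology. The original topology is
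then recovered by adding a single function, the distance from a base point.

\begin{prop}\label{prop:nec}
A separable resistance metric space $(X,R)$ is homeomorphic to a graph of the kind described in Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
Fix $o\in X$ and a dense sequence $(x_i)$, and write $\rho=R(o,\cdot)$. The triangle inequality and \eqref{eq:green} give
\begin{equation}\label{eq:gbounds}
0\le g_x(y)\le\min\{\rho(x),\rho(y)\},\qquad g_x(y)\ge\rho(y)-R(x,y).
\end{equation}
Define the continuous map $\Phi=(g_{x_i})_{i\in\Nbb}:X\to\Rbb^\Nbb$, let $Y=\Phi(X)$ with the product topology, and let
$\varphi(\xi)=\sup_i\xi_i$. This function is lower semicontinuous on $Y$, and $\varphi\circ\Phi=\rho$ by \eqref{eq:gbounds}.
So $(\Phi,\rho)$ maps $X$ continuously onto the graph of $\varphi$. Since
\[ R(x_i,y)=\rho(x_i)+\rho(y)-2g_{x_i}(y), \]
and the functions $R(x_i,\cdot)$ separate points and generate the topology of $X$, this map is a homeomorphism.

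It remains to show that $\dim Y\le1$. Let $A_m=\{\rho\le m\}$ and let $K_m$ be the closure of $\Phi(A_m)$ in $\Rbb^\Nbb$.
It is compact by \eqref{eq:gbounds}. The Lipschitz functions of finitely many coordinates are dense in $C(K_m)$. If $h_1,h_2$
are two such functions, then $f_j=h_j\circ\Phi\in\Fcal$ and $(h_1,h_2)(K_m)$ is the closure of $(f_1,f_2)(A_m)$.
Proposition~\ref{prop:null} and Lemma~\ref{lem:dim} give $\dim K_m\le1$. As $Y\subseteq\bigcup_mK_m$, the sum theorem
completes the proof.
\end{proof}

\subsection{Points of positive capacity}

The same averaging applies to Dirichlet forms which are not resistance forms. We use the terminology of \cite{FOT}, so that
$\Ecal_1=\Ecal+\|\cdot\|_2^2$ and $\Capa$ is the capacity defined by $\Ecal_1$.

\begin{thm}\label{thm:polar}
Let $(\Ecal,\Fcal)$ be a regular symmetric Dirichlet form on a locally compact separable metric space $X$. Then
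$\{x\in X:\Capa(\{x\})>0\}$ has dimension at most one.
\end{thm}

\begin{proof}
The capacity of a point is the infimum of the capacities of its open neighbourhoods, so it is upper semicontinuous. By the
sum theorem it is enough to consider a compact set $A$ on which $\Capa(\{x\})\ge\kappa>0$.

Let $f=(f_1,f_2)$ with $f_i\in\Fcal\cap C_c(X)$, and for $|z|\ge\sqrt\delta$ put
\[ u_z=\eta(f-z)=\eta(f-z)-\eta(0-z)\in\Fcal\cap C_c(X). \]
If $z=f(x)$ with $x\in A$, then $u_z=1$ near $x$, so $\Ecal_1(u_z)\ge\kappa$. By \cite[Sections 1.3 and 1.4]{FOT},
$\Ecal_1$ is an increasing limit of forms
\[ \iint(u(x)-u(y))^2J(dx,dy)+\int u^2\,dk \]
with positive measures $J$ and $k$. We apply \eqref{eq:shift} with $(a,b)=(f(x),f(y))$ in the first term and with
$(a,b)=(f(x),0)$ in the second. Monotone convergence gives
\[ \kappa\big(|f(A)|-\pi\delta\big)\le\int_{|z|\ge\sqrt\delta}\Ecal_1(u_z)\,dz
\le\frac{4\pi(\Ecal_1(f_1)+\Ecal_1(f_2))}{\log(1/\delta)}. \]
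Hence $|f(A)|=0$. By regularity Lemma~\ref{lem:dim} applies to $A$.
\end{proof}

\section{Construction of a resistance metric}

In this section $Y$ is a non-empty separable metrizable space with $\dim Y\le1$, and $\varphi:Y\to[0,\infty)$ is lower
semicontinuous. Luukkainen \cite{Lu} proved that every non-empty separable metrizable space has a compatible totally bounded
metric whose Assouad dimension equals its topological dimension. We fix such a metric $d$ on $Y$, scaled so that
$\diam Y\le1/2$. Then
\begin{equation}\label{eq:assouad}
\text{an $r$-separated subset of a ball of radius $s\ge r$ has at most $C(s/r)^{3/2}$ points.}
\end{equation}
Here and below $c$ and $C$ denote positive constants which depend only on $(Y,d)$ and may change from line to line.

Our networks will be truncations of a hyperbolic filling of $Y$, as in \cite{BP}. Weighted fillings were used to construct
metrics in \cite{CP} and non-local Dirichlet forms in \cite{KLW}. The point here is to let the resistances depend on both
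scale and position, so that their sum along the ray to $y$ records $\varphi(y)$.

\subsection{The weights}

Let $\varphi_0=0$ and $\varphi_k(y)=\inf_z\{\varphi(z)+kd(y,z)\}$ for $k\ge1$. The function $\varphi_k$ is $k$-Lipschitz,
and $\varphi_k\uparrow\varphi$ pointwise by lower semicontinuity.

\begin{defn}
Put $q=2^{-1/4}$ and define functions on $Y$ by
\[ w_0=1,\qquad w_k=qw_{k-1}+\varphi_k-\varphi_{k-1},\qquad W_m=\sum_{k>m}w_k. \]
\end{defn}

\begin{lem}\label{lem:weights}
\begin{enumerate}
\item If $j\ge k$ then $w_j\ge q^{j-k}w_k$. In particular $w_k\ge q^k$.
\item $\sum_{k\ge0}w_k=(1+\varphi)/(1-q)$.
\item The function $w_k$ is $Ck$-Lipschitz, and $w_k(x)\le Cw_k(y)$ whenever $d(x,y)\le4\cdot2^{-k}$.
\end{enumerate}
\end{lem}

\begin{proof}
The first statement holds because $\varphi_k\ge\varphi_{k-1}$. The second statement and the Lipschitz bound follow from
$w_k=q^k+\sum_{j=1}^kq^{k-j}(\varphi_j-\varphi_{j-1})$. If $d(x,y)\le4\cdot2^{-k}$, then
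$|w_k(x)-w_k(y)|\le Ck2^{-k}\le Cq^k\le Cw_k(y)$.
\end{proof}

\subsection{The approximating networks}

For $k\ge0$ let $Z_k$ be a maximal $2^{-k}$-separated subset of $Y$. It is finite, and $Z_0$ is a single point. For each
$y\in Y$ choose $y_k\in Z_k$ with $d(y,y_k)<2^{-k}$.

\begin{defn}
The network $G_n$ has vertices $(j,z)$, where $0\le j\le n$ and $z\in Z_j$. We join $(j,z)$ to $(j-1,z')$ whenever
$d(z,z')\le5\cdot2^{-j}$, and give this edge resistance $w_j(z)$. For $x,y\in Y$ let $R_n(x,y)$ be the effective resistance
in $G_n$ between $(n,x_n)$ and $(n,y_n)$.
\end{defn}

For each $y$, the vertices $(k,y_k)$ and $(k-1,y_{k-1})$ are joined by an edge of resistance at most $Cw_k(y)$. In
particular $G_n$ is connected. For $x\ne y$ let $m(x,y)$ be the integer $m\ge1$ with $2^{-m-1}<d(x,y)\le2^{-m}$.

\begin{prop}\label{prop:est}
The limit $R(x,y)=\lim_nR_n(x,y)$ exists and is a resistance metric on $Y$. For $x\ne y$ and $m=m(x,y)$,
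\begin{equation}\label{eq:est}
c\big(W_m(x)+W_m(y)\big)\le R(x,y)\le C\big(W_m(x)+W_m(y)\big).
\end{equation}
\end{prop}

\begin{proof}
Rayleigh's monotonicity principle and the triangle inequality give
\[ R_{n+1}(x,y)\le R_n(x,y)+C\big(w_{n+1}(x)+w_{n+1}(y)\big). \]
The errors are summable and $R_n\ge0$, so the limit exists.

Since $d(y_{m+1},x_m)<2^{-m-1}+2^{-m}+2^{-m}=5\cdot2^{-m-1}$, the vertices $(m+1,y_{m+1})$ and $(m,x_m)$ are adjacent. The
path which runs from $(n,x_n)$ to $(m,x_m)$ along the vertices $(k,x_k)$, and then to $(n,y_n)$ along the vertices
$(k,y_k)$, gives the upper bound.

For the lower bound let $n\ge m+3$ and define $t(j,z)=d(x,z)+2^{-j}$ on the vertices of $G_n$. Let $\chi_k$ equal $1$ on
$[0,2^{-k-1}]$, equal $0$ on $[2^{-k},\infty)$, and be affine in between. Put
\[ u=\sum_{k=m+1}^{n-2}w_k(x)\,\chi_k\circ t,\qquad \Sigma=\sum_{k=m+1}^{n-2}w_k(x). \]
We have $t(n,x_n)<2^{1-n}$ and $t(n,y_n)>d(x,y)>2^{-m-1}$. Therefore $u(n,x_n)=\Sigma$ and $u(n,y_n)=0$.

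Consider an edge from $(j,z)$ to $(j-1,z')$. The values of $t$ at its ends are at least $2^{-j}$ and differ by at most
$6\cdot2^{-j}$, so their ratio is at most $7$. Hence $\chi_k\circ t$ changes across the edge for at most four values of $k$.
For such a $k$ the smaller value of $t$ is less than $2^{-k}$. This forces $j>k$ and
\[ d(x,z)\le2^{-k}+6\cdot2^{-j}\le4\cdot2^{-k}. \]
The change in $\chi_k\circ t$ is at most $12\cdot2^{k-j}$, and by Lemma~\ref{lem:weights} the edge has resistance
\[ w_j(z)\ge q^{j-k}w_k(z)\ge c\,2^{-(j-k)/4}w_k(x). \]
For given $j>k$ there are at most $C2^{3(j-k)/2}$ such edges, by \eqref{eq:assouad} applied first to $z$ and then to $z'$.
The energy of $u$ in $G_n$ is therefore at most
\[ C\sum_{k=m+1}^{n-2}w_k(x)\sum_{j>k}2^{(j-k)(3/2-2+1/4)}\le C\Sigma. \]
Thus $R_n(x,y)\ge c\Sigma$, and in the limit $R(x,y)\ge cW_m(x)$. Exchanging $x$ and $y$ completes the proof of
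\eqref{eq:est}. In particular $R$ is a metric, and it is a resistance metric by Lemma~\ref{lem:limit}.
\end{proof}

\subsection{The limit space}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Proposition~\ref{prop:nec}. For sufficiency we show that the metric $R$ of Proposition~\ref{prop:est} induces
the topology of the graph of $\varphi$. Fix $x\in Y$, let $y$ run through a sequence of points other than $x$, and write
$m=m(x,y)$.

Suppose that $d(x,y)\to0$ and $\varphi(y)\to\varphi(x)$. By Lemma~\ref{lem:weights}(2), for fixed $l$ the function $W_l$
differs from $\varphi/(1-q)$ by a $d$-continuous function, so $W_l(y)\to W_l(x)$. Since $m\to\infty$, \eqref{eq:est} gives
$\limsup R(x,y)\le CW_l(x)$. This tends to $0$ as $l\to\infty$.

Suppose instead that $R(x,y)\to0$. As $R(x,y)\ge cq^{m+1}$, we have $m\to\infty$, so $d(x,y)\to0$. Moreover
\[ \frac{|\varphi(x)-\varphi(y)|}{1-q}\le\sum_{k\le m}|w_k(x)-w_k(y)|+W_m(x)+W_m(y)\le Cm^22^{-m}+CR(x,y)\to0. \qedhere \]
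\end{proof}

\begin{exmp}\label{ex:erdos}
Let $E\subseteq\ell^2$ be the set of sequences with rational entries, with the norm topology. Erd\H{o}s \cite{Er} showed that
$\dim E=1$. Let $Y$ be the set $E\times[0,1]$ with the topology inherited from $\Qbb^\Nbb\times[0,1]$, so that $\dim Y\le1$,
and let $\varphi(\xi,s)=\|\xi\|$. This is lower semicontinuous on $Y$. Convergence in $\ell^2$ is equivalent to convergence
of the coordinates together with convergence of the norms, so the graph of $\varphi$ is homeomorphic to $E\times[0,1]$.
Hence $E\times[0,1]$ carries a resistance form.

This space has dimension two, by a classical argument which we recall. Suppose that its dimension were at most one, and let
$A,A'\subseteq E$ be disjoint and closed. By (D2) there would be a continuous map from $E\times[0,1]$ to the unit circle,
equal to $1$ on $(E\times\{0,1\})\cup(A\times[0,1])$ and to $e^{2\pi is}$ on $A'\times[0,1]$. Its winding number along
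$\{\xi\}\times[0,1]$ would be a locally constant function of $\xi$, equal to $0$ on $A$ and to $1$ on $A'$. This would give
$\dim E=0$.

No point of $E\times[0,1]$ has a compact neighbourhood. The form is therefore regular, for the trivial reason that
$C_c(E\times[0,1])=\{0\}$.
\end{exmp}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) The projection from the graph of $\varphi$ to $Y$ is continuous and injective, so it embeds each compact subset of the
graph in $Y$. The $\sigma$-compact case now follows from Theorem~\ref{thm:main} and the sum theorem. A locally compact metric
space is a disjoint union of open $\sigma$-compact subsets, so this case follows as well.

(2) Take $Y=X$ and $\varphi=0$. Then $R$ is comparable to $d^{1/4}$, so the completion $\bar X$ is a compact resistance
space. Its finite energy functions form an algebra which contains the constants and separates points, and hence are dense in
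$C(\bar X)$. If $X$ is locally compact then it is open in $\bar X$, and any $u\in C_c(X)$ extends continuously by zero.
Choose $f$ of finite energy with $\|f-u\|_\infty\le\epsilon$. Then $f-((-\epsilon)\vee f\wedge\epsilon)$ has finite energy,
vanishes wherever $u$ does, and is within $2\epsilon$ of $u$.

(3) We have $\dim(Y\times\Rbb)\le2$. The completion of the space in Example~\ref{ex:erdos} attains this bound.
\end{proof}

\section{Local forms without a fixed point}

Let $K$ be a continuum of bounded order, with bound $B$. Such a continuum is locally connected, and its connected open
subsets are arcwise connected \cite[\S\S 50--51]{Ku}. We approximate $K$ by networks in which all the resistance sits at
finitely many points and the rest of the space is shorted.

\subsection{Shorted approximations}

Let $S\subseteq K$ be finite and non-empty. The components $U$ of $K\setminus S$ are open, with
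$\emptyset\ne\partial U\subseteq S$. A point $p\in S$ lies on the boundary of at most $B$ of them. Indeed, if it lay on the
boundary of $B+1$ components, each of these would meet the boundary of every sufficiently small neighbourhood of $p$. So
there are finitely many components, and their closures cover $K$.

\begin{defn}
The bipartite graph $G(S)$ has as vertices the points of $S$ and the components of $K\setminus S$, with an edge $(p,U)$
whenever $p\in\partial U$. The map $\pi_S:K\to G(S)$ fixes the points of $S$ and sends every other point to its component.
Given resistances $r$ on the edges, we write $\|r\|=\max_er_e$, and $R_{S,r}(x,y)$ for the effective resistance between
$\pi_S(x)$ and $\pi_S(y)$.
\end{defn}

Each $x\in K$ has a neighbourhood which $\pi_S$ maps into the set consisting of $\pi_S(x)$ and its neighbours. It follows
that the image of a connected set spans a connected subgraph. In particular $G(S)$ is connected. It also follows that
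\begin{equation}\label{eq:nearcts}
\limsup_{y\to x}R_{S,r}(x,y)\le\|r\|.
\end{equation}
The following relation will stop distinct points from merging in the limit.

\begin{defn}
We say that $(S',r')$ \textit{refines} $(S,r)$ if $S\subseteq S'$ and, for every function $u$ on $G(S)$, there is a function
$u'$ on $G(S')$ of no greater energy with the following property. If $U$ is a component of $K\setminus S$ and $u\circ\pi_S$
is constant on $\bar U$, then $u'\circ\pi_{S'}$ equals the same constant on $\bar U$.
\end{defn}

This relation is transitive, because $\bar U$ is the union of the closures of the components of $K\setminus S'$ contained in
$U$. We need two kinds of refinement. The first releases a short.

\begin{lem}\label{lem:add}
Given $(S,r)$, a finite set $S'\supseteq S$ and $\epsilon>0$, there is a refinement $(S',r')$ with $\|r'\|\le B\|r\|$ and
$|R_{S',r'}-R_{S,r}|\le\epsilon$ on $K\times K$.
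\end{lem}

\begin{proof}
For an edge $e=(p,U)$ of $G(S)$, let $k$ be the number of edges $(p,U')$ of $G(S')$ with $U'\subseteq U$. Then $1\le k\le B$,
and we give each of them resistance $kr_e$. The remaining edges of $G(S')$ are those at the points of $S'\setminus S$. We
give them conductance $v$.

Each edge of conductance $v$ has both ends in $\pi_{S'}(U)$ for a single component $U$ of $K\setminus S$, and these edges
connect $\pi_{S'}(U)$ because $U$ is connected. Contracting them therefore returns $G(S)$, with each edge $e$ replaced by $k$
parallel edges of resistance $kr_e$. Composing $u$ with the contraction gives a function $u'$ of the same energy with
$u'\circ\pi_{S'}=u\circ\pi_S$, so we have a refinement. For large $v$ both estimates hold, by Lemma~\ref{lem:short}.
\end{proof}

The second spreads each resistor over many small ones. It is here that the uniform bound $B$ is essential.

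\begin{lem}\label{lem:spread}
Given $(S,r)$ and $\epsilon>0$, there is a refinement $(S',r')$ with $\|r'\|\le\epsilon$ and
$|R_{S',r'}-R_{S,r}|\le4B^4\|r\|$ on $K\times K$.
\end{lem}

\begin{proof}
Choose open neighbourhoods $N_p$ of the points $p\in S$, with finite boundaries and pairwise disjoint closures, such that
$N_p$ meets a component $U$ of $K\setminus S$ only if $p\in\partial U$. For each $U$ choose a non-empty compact connected set
$C_U\subseteq U$ which contains the finite set $U\cap\bigcup_p\partial N_p$. Fix $M\in\Nbb$, and choose open neighbourhoods
$O_{p,1},\ldots,O_{p,M}$ of $p$ with
\[ \overline{O_{p,1}}\subseteq N_p\setminus\bigcup_UC_U,\qquad \overline{O_{p,i+1}}\subseteq O_{p,i},\qquad
\#\partial O_{p,i}\le B. \]
Let $S'=S\cup\bigcup_{p,i}\partial O_{p,i}$. The set $C_U$ lies in one component $U^*$ of $K\setminus S'$. Any other
component of $K\setminus S'$ inside $U$ misses all the sets $\partial N_p$, so it is contained in any $N_p$ that it meets.

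For an edge $e=(p,U)$ of $G(S)$, let $H_e$ be the subgraph of $G(S')$ formed by the edges $(s,U')$ with $s\in N_p$ and
$U'\subseteq U$. Every edge of $G(S')$ lies in exactly one $H_e$. We call $p$ and $U^*$ the \textit{terminals} of $H_e$.
Any other vertex of $H_e$ is a point or a subset of $N_p\cap U$, and so belongs to no other $H_{e'}$. The set
$\pi_{S'}(U\cup\{p\})$ spans a connected subgraph, and a path in it which starts at $p$ or at another vertex of $H_e$ stays
in $H_e$ until it reaches $U^*$. Hence $H_e$ is connected and contains both terminals. Thus $G(S')$ is obtained from $G(S)$
by replacing each edge $e$ with the two-terminal graph $H_e$.

The graph $H_e$ has at most $B(BM+1)\le2B^2M$ edges. The union of the vertices of a path from $p$ to $U^*$ is a connected
subset of $K$ containing $p$ and $C_U$, so the path visits each $\partial O_{p,i}$. The edges of $H_e$ at the points of
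$\partial O_{p,i}$, for $1\le i\le M$, therefore form $M$ disjoint cutsets of size at most $B^2$. By the Nash-Williams
inequality, if all edges have unit resistance then the effective resistance between the terminals is at least $M/B^2$.

Give all edges of $H_e$ the common resistance for which the effective resistance between the terminals, within $H_e$, is
$r_e$. This common value is at most $B^2r_e/M$, so $\|r'\|\le\epsilon$ when $M$ is large. The sum of all the resistances in
$H_e$ is at most $2B^4r_e$, whatever the value of $M$.

If we identify $U^*$ with $U$, the trace of the new network on the terminals is $(G(S),r)$. For each $x\in K$, the vertex
$\pi_{S'}(x)$ is within resistance $2B^4\|r\|$ of the terminal corresponding to $\pi_S(x)$. This proves the estimate on
$R_{S',r'}$. Finally, given $u$, let $u'$ be its harmonic extension from the terminals. It has the same energy as $u$. If
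$u\circ\pi_S$ is constant on $\bar U$, then $u'$ takes this value on every $H_{(p,U)}$, and these graphs cover
$\pi_{S'}(\bar U)$.
\end{proof}

\subsection{The limit form}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Begin with a one-point set $S_0$ and unit resistances $r_0$. Suppose that we have $(S_n,r_n)$ with $\|r_n\|\le2^{-n}$. Cover
$K$ by finitely many open sets with finite boundaries and diameters at most $1/(n+1)$. Add their boundary points to $S_n$ by
Lemma~\ref{lem:add} with $\epsilon=2^{-n}$, and then apply Lemma~\ref{lem:spread} with $\epsilon=2^{-n-1}$. We obtain a
refinement $(S_{n+1},r_{n+1})$ such that the components of $K\setminus S_{n+1}$ have diameter at most $1/(n+1)$. Writing
$R_n=R_{S_n,r_n}$, we also have
\[ \|r_{n+1}\|\le2^{-n-1},\qquad |R_{n+1}-R_n|\le(1+4B^5)2^{-n}. \]
So $R_n$ converges uniformly to a pseudometric $R$. By \eqref{eq:nearcts}, $R(x,y)\to0$ as $y\to x$.

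Let $x\ne y$. For large $n$ there are components $U,U'$ of $K\setminus S_n$ with $x\in\bar U$, $y\in\bar U'$ and
$\bar U\cap\bar U'=\emptyset$. Let $u$ be the indicator function of $\pi_{S_n}(\bar U)$ and let $a$ be its energy. For every
$l\ge n$, refinement provides a function on $G(S_l)$ with energy at most $a$ which equals $1$ at $\pi_{S_l}(x)$ and $0$ at
$\pi_{S_l}(y)$. Hence $R(x,y)\ge1/a>0$. Thus $R$ is a metric, and by compactness it induces the topology of $K$. It is a
resistance metric by Lemma~\ref{lem:limit}.

To prove locality let $n\ge1$, let $V\supseteq S_n$ be finite, and suppose that $x,y\in V$ are adjacent in the network which
$R$ defines on $V$. By Lemma~\ref{lem:limit}, for large $l$ there is a path in $G(S_l)$ from $\pi_{S_l}(x)$ to
$\pi_{S_l}(y)$ with no interior vertex in $S_n$. Each edge $(s,U')$ of $G(S_l)$ determines the component $U\supseteq U'$ of
$K\setminus S_n$, and two edges which share a vertex outside $S_n$ determine the same component. So $x,y\in\bar U$ for a
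single $U$, and they are at distance at most $1/n$ in $K$.

Now let $f,g\in\Fcal$ have disjoint supports, and take $n$ so large that the supports are more than $1/n$ apart. Then
$\Ecal_V(f,g)=0$ for every finite $V\supseteq S_n$. By polarization $\Ecal_V(f,g)\to\Ecal(f,g)$ as $V$ increases, so
$\Ecal(f,g)=0$.

It remains to check that a connected p.c.f.~self-similar set has bounded order. We use the notation of
\cite[Section 1.3]{Ki01}, with finite critical set $\mathcal C$ and boundary $V_0$. If a point $x$ has more than one
address, then removing their longest common prefix leaves distinct elements of $\mathcal C$. So $x$ lies in at most
$\#\mathcal C$ cells of level $n$. Their union is a neighbourhood of $x$ whose diameter tends to zero as $n\to\infty$. Cells
of the same level meet only in the images of $V_0$, so the interior of this union has at most $\#\mathcal C\cdot\#V_0$
boundary points.
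\end{proof}

By \cite[Theorems 9.4 and 10.4]{Ki12}, for every finite Borel measure $\mu$ of full support this form is a regular Dirichlet
form on $L^2(K,\mu)$ with a jointly continuous heat kernel. As it is local, its process is a diffusion.

\subsection{The diamond lattice}

We end by showing that Corollary~\ref{cor:main}(2) has no analogue for local forms, even among locally connected continua.
Start from a single edge of length one, and repeatedly replace each edge by two parallel paths, each made of two edges of
half the length. The limit $K$ is the diamond hierarchical lattice of \cite{HK}, a generalized p.c.f.~self-similar set in the
sense of \cite{HY}. It is the union of $4^n$ connected cells $Q$ of level $n$, each of diameter $2^{-n}$ and meeting the
others only at its endpoints $a_Q,b_Q$. Every point thus has small neighbourhoods with finite boundary, but the order is
unbounded.

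\begin{prop}
The diamond hierarchical lattice carries no local resistance form.
\end{prop}

\begin{proof}
Suppose that it does. For any finite measure of full support we then have a strongly local regular Dirichlet form. Choose
$u\in\Fcal$ with values $0$ and $1$ at the ends of the initial edge, and let $\Gamma$ be its energy measure, normalized to
have total mass $\Ecal(u)$. Put $\Delta_Q=|u(a_Q)-u(b_Q)|$. Applying $(s+t)^2\le2(s^2+t^2)$ to each of the two paths and
averaging, we see that $\Delta_Q^2$ is at most the sum of $\Delta_{Q'}^2$ over the four subcells $Q'$ of $Q$. Hence
$\sum_Q\Delta_Q^2\ge1$ at every level.

For a cell of level $n$ with $\Delta_Q>0$, let
\[ h_Q=\Big(\frac{\Delta_Q}{4}-\Big|u-\frac{u(a_Q)+u(b_Q)}2\Big|\Big)_+\ \text{ on }Q,\qquad h_Q=0\ \text{ off }Q. \]
This function has compact support in the open set $Q^\circ=Q\setminus\{a_Q,b_Q\}$, and on $Q^\circ$ it is a $1$-Lipschitz
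function of $u$. By regularity and strong locality \cite[Section 3.2]{FOT}, $h_Q\in\Fcal$ and
$\Ecal(h_Q)\le\Gamma(Q^\circ)$. As $Q$ is connected, $h_Q$ takes the values $0$ and $\Delta_Q/4$ on $Q$. The sets $Q^\circ$
are disjoint, so \eqref{eq:holder} gives
\[ 1\le\sum_Q\Delta_Q^2\le16\,\Ecal(u)\max_Q\diam(Q,R). \]
Since $R$ is uniformly continuous on $K\times K$, the right-hand side tends to zero as $n\to\infty$. This is a contradiction.
\end{proof}

\begin{rem}
We close with some consequences and limitations.
\begin{enumerate}
\item By Lemma~\ref{lem:limit}, a compact Gromov--Hausdorff limit of networks in their resistance metrics is a resistance
space, and so has dimension at most one. In particular, no sequence of weighted graphs or planar maps has resistance metrics
which converge, under any normalization, to a metric on a disc or a sphere.
\item For a p.c.f.~self-similar set we may arrange that $S_n$ contains the usual vertex set $V_n$ of level $n$. The argument
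for locality then shows that the network on $V_n$ has edges only within cells of level $n$. So Theorem~\ref{thm:local} gives
a compatible sequence of networks on the usual graph approximations, as in \cite{HHW} and \cite{HY}. We do not claim any
self-similarity for it, and by \cite{Pe19} a fixed point need not exist.
\item Theorem~\ref{thm:local} is only a sufficient condition, as the Sierpinski carpet shows. We do not have a topological
characterization of the continua which carry a local resistance form. Nor have we treated resistance spaces which are
neither separable nor locally compact.
\end{enumerate}
\end{rem}

\end{document}
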